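\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Heteroclinic breakdown and Shilnikov orbits near Hopf-zero singularities in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study analytic unfoldings of the Hopf-zero singularity for evolution equations in Banach spaces. These include ordinary differential equations in any dimension, parabolic equations and delay equations. Their center manifolds are in general not analytic, so the three-dimensional theory does not apply. We prove an asymptotic formula for the exponentially small breakdown of the one-dimensional heteroclinic connection. Its exponent does not depend on the hyperbolic spectrum. If the Stokes constant in this formula is not zero, every generic unfolding of heteroclinic type contains saddle-focus homoclinic orbits, and horseshoes under Shilnikov's inequality. We prove that the constant is generically nonzero. The results also hold with a reflection symmetry, and give chaos near Turing--Hopf points of reaction--diffusion systems with generic analytic kinetics.
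\end{abstract}

\section{Introduction and main result}

A Hopf-zero singularity is an equilibrium whose spectrum meets the imaginary axis in three simple eigenvalues $0,\pm i\omega_0$, with $\omega_0>0$. We consider it for an equation
\begin{equation}\label{eq}
\dot u=Lu+R(u,p),\qquad p\in\R^2 .
\end{equation}
Here $\cZ\subset\cY\subset\cX$ are continuously embedded real Banach spaces and $L:\cZ\to\cX$ is bounded. The map $R$ is real analytic from a neighborhood of the origin of $\cZ\times\R^2$ to $\cY$, with $R(0,0)=0$ and $D_uR(0,0)=0$. Solutions are continuous in $\cZ$ and $C^1$ in $\cX$. We make the standard assumptions of center manifold theory \cite{VI,HI}.
\begin{itemize}
\item[(H1)] There is a bounded projection of $\cX$, commuting with $L$, onto a three-dimensional subspace of $\cZ$ on which $L$ has the eigenvalues $0,\pm i\omega_0$. The subscript $h$ refers to its kernel.
\item[(H2)] There are $\gamma,K>0$ such that, if $0\le\gamma'\le\gamma$ and $f:\R\to\cY_h$ is continuous and $O(e^{\gamma'|t|})$, then $\dot y=Ly+f$ has a unique solution $\cK f:\R\to\cZ_h$ which is $O(e^{\gamma'|t|})$, and
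\[
\|\cK f(t)\|_{\cZ}\le K\sup_{\tau\in\R} e^{-\gamma|t-\tau|}\|f(\tau)\|_{\cY}.
\]
\end{itemize}
Both stable and unstable hyperbolic directions are allowed. The setting covers ordinary differential equations, semilinear parabolic equations such as the Navier--Stokes equations in a bounded domain, and retarded equations (see \cite{VI,HI} and Section \ref{sec:classes}).

For every $k$, equation \eqref{eq} has a three-dimensional center manifold of class $C^k$, which contains all solutions that stay near the origin for all times. Let $x\in\R$ and $w\in\C$ be the amplitudes of the eigenvalues $0$ and $i\omega_0$. We treat two cases.

In the \emph{fold case}, the coefficient of $x^2$ in the equation for $x$ is not zero. In the \emph{pitchfork case}, \eqref{eq} commutes with a linear involution, bounded on the three spaces, that acts as $(x,w)\mapsto(-x,w)$. The cubic normal form for the amplitudes is then
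\begin{equation}\label{pitch}
\dot x=x(\mu_0+a_{00}x^2+a_{01}|w|^2),\qquad |w|\dot{}=|w|(\mu_1+a_{10}x^2+a_{11}|w|^2),
\end{equation}
and we assume $a_{00}\neq0$. In this case we use equivariant center manifolds and work in $x\ge0$.

In both cases the axis $w=0$ is invariant for the normal form of any order. Up to terms $O(|w|^2)$, the normal form can be written as (Lemma \ref{prep})
\begin{equation}\label{nf}
\dot z=\frac{z^2-\mu}{1+hz},\qquad \dot w=\frac{\nu+i\omega-(d+ic)z}{1+hz}\,w .
\end{equation}
The coordinate $z$ is a function of $(x,p)$ in the fold case and of $(x^2,p)$ in the pitchfork case. The coefficients $\mu,\nu,\omega,d,c,h$ are real analytic functions of $p$, with $\mu(0)=\nu(0)=0$ and $\omega(0)=\omega_0$. We write $\delta=\sqrt\mu$. In the pitchfork case,
\[
d(0)=-\frac{a_{10}}{2a_{00}},\qquad \delta=|\mu_0|(1+O(|p|)),\qquad \nu=\mu_1+d\mu_0+O(|p|^2).
\]

We always assume $d(0)>0$. For a fixed small $\varepsilon>0$ we consider the parameter set
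\[
\cP_\varepsilon=\{p:\ \mu>0,\quad |p|\le\delta/\varepsilon,\quad |\nu|\le(d(0)-\varepsilon)\delta\},
\]
with the additional condition $a_{00}\mu_0<0$ in the pitchfork case. For small $p\in\cP_\varepsilon$ the flow on the center manifold has two saddle-foci $Q_\pm$ near $z=\pm\delta$, $w=0$. In the normal form, the one-dimensional unstable manifold of $Q_+$ coincides with the one-dimensional stable manifold of $Q_-$ along the axis.

We say that the singularity is of \emph{heteroclinic type} if:
\begin{itemize}
\item in the fold case, the coefficient $b$ of $|w|^2$ in the equation for $z$ is positive;
\item in the pitchfork case, $a_{00}a_{11}<0$ and $2d\theta>1$, where $\theta=-a_{01}/a_{11}$.
\end{itemize}
Conditions of this kind are evaluated at $p=0$. They are the conditions under which the axis belongs to a heteroclinic cycle of the normal form \cite{GH}. The unfolding is \emph{generic} if $p\mapsto(\mu,\nu)$, respectively $p\mapsto(\mu_0,\mu_1)$, is a local diffeomorphism.

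Guckenheimer \cite{Guc} argued that the terms neglected in the normal form should turn this cycle into Shilnikov homoclinic orbits, and he had reaction--diffusion equations in view. Broer and Vegter \cite{BV} produced such orbits with flat $C^\infty$ perturbations. For analytic vector fields in $\R^3$ the splitting is exponentially small. After the regular case \cite{BS}, Baldom\'a, Castej\'on and Seara \cite{BCS} found its asymptotics for the one-dimensional connection, and conjectured that Shilnikov orbits occur in the unfoldings of a generic analytic singularity. The two-dimensional connection was treated in \cite{BCS2}. Building on this and on \cite{DIKS}, Baldom\'a, Ib\'a\~nez and Seara \cite{BIS} obtained the Shilnikov orbits when the relevant Stokes constants do not vanish. A computer-assisted verification of that condition is given in \cite{BCGS}.

All of this concerns the fold case in dimension three, and it does not pass to a center manifold. The proofs continue the vector field to a complex domain, whereas center manifolds of analytic systems are in general only finitely smooth \cite{Sij}. Approximation does not help either. Already for $\dot z=z^2$, $\dot y=-\lambda y+z^2$, the Taylor coefficients of the center manifold grow like $n!/\lambda^n$. The best truncation leaves an error of about $e^{-\lambda/|z|}$, which is far larger than the splitting when $\lambda$ is small.

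Exponentially small phenomena in infinite dimension have been studied for reversible problems, notably in \cite{Lom} and \cite{GGSZ}. We know of no such result for the dissipative Hopf-zero singularity with hyperbolic directions, or for its pitchfork version in any dimension. Our goal is to prove the conjecture of \cite{BCS} in this generality.

\begin{main}\label{T1}
There is a constant $C^*\in\C$, depending only on equation \eqref{eq} at $p=0$, with the following property. On any center manifold of class $C^{20}$, let $w^{\rm u}$ and $w^{\rm s}$ be the $w$-coordinates of the points where the one-dimensional manifolds of $Q_+$ and $Q_-$ first meet $z=0$. Then, as $p\to0$ in $\cP_\varepsilon$,
\[
w^{\rm s}-w^{\rm u}=\delta^{-d-ic}\,e^{-\frac{\pi(\omega-i\nu)}{2\delta}}\,\bigl(C^*+o(1)\bigr).
\]
\end{main}

Thus the hyperbolic directions enter the formula only through the normal form coefficients and the Stokes constant $C^*$.

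\begin{main}\label{T2}
Let the singularity be of heteroclinic type with $C^*\ne0$, and let \eqref{eq} be any generic unfolding of it.
\begin{enumerate}
\item In the fold case, for every small $\mu>0$ there is $\nu=o(\sqrt\mu)$ for which \eqref{eq} has a homoclinic orbit to $Q_+$. The same holds for $Q_-$.
\item In the pitchfork case, for every small $\mu_0$ with $a_{00}\mu_0<0$ there is $\mu_1=-\bigl(\frac{1+2d}{1+\theta}+o(1)\bigr)\mu_0$ for which \eqref{eq} has a homoclinic orbit to the saddle-focus with $x>0$.
\end{enumerate}
If $d<2$, respectively $2d\theta<3+2\theta$, these orbits satisfy Shilnikov's inequality. Then \eqref{eq} has suspended Smale horseshoes for an open set of parameters that accumulates at $p=0$.
\end{main}

The third result shows that $C^*\neq0$ is generic, even among equations of a restricted form. An important such form is
\begin{equation}\label{rd}
\partial_tu=\mathsf M\,\partial_\xi^2u+f(u,p),\qquad \xi\in(0,\pi),\qquad \partial_\xi u|_{\xi=0,\pi}=0,
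\end{equation}
where $u\in\R^m$, $\mathsf M$ is a positive diagonal matrix and the kinetics $f$ is analytic, with $f(0,0)=0$. Let $\mathsf A=D_uf(0,0)$. We speak of a \emph{Turing--Hopf point} if the only eigenvalues on the imaginary axis of the matrices $\mathsf A-j^2\mathsf M$, $j=0,1,2,\dots$, are simple ones: $\pm i\omega_0$ for $j=0$, and $0$ for $j=1$. Other critical wave numbers reduce to this one by shortening the interval and reflecting. The symmetry $\xi\mapsto\pi-\xi$ puts \eqref{rd} in the pitchfork case. Chaos near Turing--Hopf points has been observed numerically, see for instance \cite{DDB}.

\begin{main}\label{T3}
Let $\mathfrak B$ be a real Banach space, continuously embedded in the space of real analytic maps $G:\cZ\to\cY$ that are bounded on a fixed complex ball and are $O(\|u\|^{20})$. In the pitchfork case assume that they commute with the involution. Then $G\mapsto C^*(R+G)$ extends to an entire function on the complexification of $\mathfrak B$. This function is not identically zero in each of the following situations.
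\begin{enumerate}
\item[(a)] We are in the fold case, and $\mathfrak B$ contains $\ell(u)^nv$ for all large $n$. Here $\ell\in\cZ^*$ does not vanish on $\ker L$, and $v\in\cY$ has a nonzero component along the eigenvalues $\pm i\omega_0$.
\item[(b)] The equation is \eqref{rd} at a Turing--Hopf point, and $\mathfrak B$ contains all polynomial kinetics that are $O(|u|^{20})$.
\end{enumerate}
In these situations $C^*\ne0$ on an open and dense subset of $\mathfrak B$.
\end{main}

Situation (a) covers ordinary and delay differential equations, with perturbations of the form $u_j(t)^n$ added to one component.

\begin{cor*}
Consider a Turing--Hopf point of \eqref{rd} with $d>0$, $a_{00}a_{11}<0$ and $1<2d\theta<3+2\theta$. For an open and dense set of analytic kinetics with the same jet of order $19$, every generic unfolding has Shilnikov homoclinic orbits and horseshoes arbitrarily close to the bifurcation point.
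\end{cor*}

\begin{rmk*}
With two components, the inequalities of the Corollary hold for a nonempty open set of cubic terms, whatever the linear and quadratic terms are (Remark \ref{nonempty}). For the fold case in $\R^3$, Theorem \ref{T1} is the formula of \cite{BCS}, where the error is shown to be $O(1/\log(1/\delta))$. We only prove that it is $o(1)$. We do not compute $C^*$ for any particular model.
\end{rmk*}

\section{Sketch of the proof}

In this section we state the steps that lead to Theorem \ref{T1}. We do not continue any invariant manifold to the complex domain. Instead, we solve the complexified equation in real time, along each complex heteroclinic orbit of \eqref{nf}, after adding a forcing term with two free coefficients. This is a smooth version of Lin's method \cite{Lin}. The coefficients measure the obstruction to a connection, and they are holomorphic functions of the base point of the orbit.

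The main observation is that invariance under time translations makes them satisfy a linear differential inequality, in which the hyperbolic directions no longer appear. Integrating it transports the obstruction from the real domain to a region where one can let $p\to0$. The idea of reading the splitting near a complex singularity of the separatrix, from an equation without parameters, goes back to Lazutkin and to Kruskal and Segur, and is the basis of \cite{BCS}.

\subsection{Set-up and notation}

All spaces are complexified. We now write $w=(w_1,w_2)$, so that real solutions have $w_2=\overline{w_1}$. The letter $K$ denotes constants that may depend on the equation and on $\varepsilon$, but on nothing else. We write $a\asymp b$ if $K^{-1}b\le a\le Kb$. Put
\[
Z(z)=\frac{z^2-\mu}{1+hz},\qquad A(z)=\frac{1}{1+hz}\operatorname{diag}\bigl(\nu+i\omega-(d+ic)z,\ \nu-i\omega-(d-ic)z\bigr).
\]

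\begin{lem}\label{prep}
A change of variables, depending only on $L$ and on the jet of order $19$ of $R$, transforms \eqref{eq} into
\begin{equation}\label{sys}
\dot z=Z(z)+F_z,\qquad \dot w=A(z)w+F_w,\qquad \dot y=Ly+F_y .
\end{equation}
Here the (possibly modified) operator $L$ satisfies (H2), and $F=(F_z,F_w,F_y)$ is analytic with values in $\C\times\C^2\times\cY_h$. Moreover,
\begin{equation}\label{Fbound}
\|F\|\le K\Bigl(|w|^2+(|z|+|w|+\|y\|+|p|)\|y\|+(|z|+|p|)^8\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $\Psi_{19}(x,w,p)$ be the Taylor polynomial of degree $19$ of a center manifold. It is the same for all center manifolds. The invariance equation shows that $L\Psi_{19}$ takes values in $\cY_h$. Subtract $\Psi_{19}$ from the hyperbolic component $y$, and put the equations for $(x,w)$ at $y=0$ in normal form up to degree $19$. In the pitchfork case both steps are equivariant. The result is a polynomial normal form for $(x,w)$, together with $\dot y=Ly$, plus a remainder that is
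\[
O\bigl(|(x,w,p)|^{20}+(|x|+|w|+\|y\|+|p|)\|y\|\bigr).
\]

In the pitchfork case, split $y$ into its even and odd parts $y_+$ and $y_-$, and set $y_-=x\tilde y$. An even analytic function of $(x,y_-)$ is analytic in $(x^2,\tilde y)$, and an odd one is $x$ times such a function. So the equations for $(x^2,w,y_+,\tilde y)$ are analytic. The remainder satisfies \eqref{Fbound}, with $x^2$ in the place of $z$, except for one term: a term $xBy_+$ in the equation for $y_-$ becomes the linear term $By_+$ in the equation for $\tilde y$. We include it in $L$. The new operator is triangular, so it satisfies (H2).

After a scaling of $x$, respectively $x^2$, the normal form on the axis is an analytic family of vector fields on the line that equals $z^2+O(z^3)$ at $p=0$. By Kostov's theorem \cite{Kos,KR}, it is conjugate to $Z$ by a real analytic change depending analytically on $p$. Composing with the flow of $Z$, we may ask this change to be $z+O(z^3)$ at $p=0$, which determines it there.

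Let $a(z,p)$ be the coefficient of $w_1$ in the normal form for $\dot w_1$. Weierstrass division gives
\[
(1+hz)\,a=\nu+i\omega-(d+ic)z+(z^2-\mu)\,\partial_zg,\qquad g(0,p)=0 .
\]
Replace $w_1$ by $e^{-g}w_1$, and make the conjugate change in $w_2$. This gives \eqref{sys}. The last two changes preserve \eqref{Fbound}.
\end{proof}

From now on $p\in\cP_\varepsilon\cup\{0\}$ is small. Expressions containing $\delta$ are understood as limits when $\delta=0$.

\subsection{Existence of complex solutions with a defect}

Let $S_*$ be a large constant and let
\[
\mathcal D=\{s_0\in\C:\ |\re s_0|<1,\quad S_*<\im s_0<\pi/(2\delta)+1\}.
\]
For $s_0\in\mathcal D$, let $s(t)$, $t\in\R$, solve
\[
\dot s=\frac1{1+hz_0},\qquad z_0=-\delta\coth(\delta s),\qquad s(0)=s_0 .
\]
Then $z_0(t)$ solves $\dot z=Z(z)$. For $s_0=i\pi/(2\delta)$ it is the real heteroclinic orbit with $z_0(0)=0$. The fundamental matrix of $\dot w=A(z_0)w$ with $\Phi(0)=\mathrm{Id}$ is
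\[
\Phi(t)=\operatorname{diag}\Bigl(\frac{E_1(s(t))}{E_1(s_0)},\frac{E_2(s(t))}{E_2(s_0)}\Bigr),\qquad
E_{1,2}(s)=e^{(\nu\pm i\omega)s}\Bigl(\frac{\sinh\delta s}{\delta}\Bigr)^{d\pm ic}.
\]
We use the weights
\[
S=\im s_0,\qquad r(t)=\delta+\frac1{S+|t|},\qquad r_0=r(0)\asymp \frac1S .
\]
We write $z=z_0+\zeta$. For continuous functions $U=(\zeta,w,y)$ we set
\[
\|U\|=\sup_{t\in\R}\max\Bigl\{\frac{|\zeta|}{r^2r_0},\ \frac{|w|}{r^4},\ \frac{\|y\|_{\cZ}}{r^6}\Bigr\}.
\]

Fix a smooth $\chi\ge0$ supported in $[0,1]$ with $\int\chi=1$. Given a continuous $\Gamma=(\Gamma_z,\Gamma_w,\Gamma_y)$, we say that $U$ is a \emph{solution with forcing} $\Gamma$ if $\zeta(0)=0$, $\|U\|\le1/2$, and $(z_0+\zeta,w,y)$ solves \eqref{sys} with $\Gamma(t)$ added to its right-hand side. The size of a forcing is
\[
[\Gamma]=\sup_{t\in\R}\max\Bigl\{\frac{|\Gamma_z|}{r^4r_0^2},\ \frac{|\Gamma_w|}{r^6r_0},\ \frac{\|\Gamma_y\|_{\cY}}{r^7}\Bigr\}.
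\]

\begin{thm}\label{exist}
Let $S_*$ be large enough and $s_0\in\mathcal D$.
\begin{enumerate}
\item There is exactly one $D=D(s_0,p)\in\C^2$ for which a solution $U$ with forcing $(0,\chi\Phi D,0)$ exists. This solution is unique, $\|U\|\le Kr_0$ and $|D|\le Kr_0^6$.
\item $D$ is holomorphic in $s_0$, and $D(s_0,p)\to D(s_0,0)$ as $p\to0$ for fixed $s_0$.
\item Suppose that there is a solution with forcing $(0,\chi\Phi\tilde D,0)+\Gamma$, where $\tilde D\in\C^2$ and $[\Gamma]<\infty$. Then
\begin{equation}\label{key1}
\Bigl|D-\tilde D-\int_\R\Phi^{-1}\Gamma_w\,dt\Bigr|\le Kr_0^7\,[\Gamma].
\end{equation}
If $\Gamma=(0,\Gamma_w,0)$ is supported in $[-1,2]$, the right-hand side can be replaced by $Kr_0^2\sup|\Gamma_w|$.
\end{enumerate}
\end{thm}

We call $D=(D_1,D_2)$ the \emph{defect}. Theorem \ref{exist} is proved in Section \ref{sec:exist}.

\subsection{The equation of the defect}

\begin{thm}\label{ineq}
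For $s_0\in\mathcal D$ and $j=1,2$,
\[
\Bigl|\partial_{s_0}D_j-\frac{E_j'(s_0)}{E_j(s_0)}D_j\Bigr|\le \frac{K}{S^2}\,|D| .
\]
\end{thm}

The error is proportional to $D$ itself. This is what allows us to follow $D$ while it becomes exponentially small. The proof is in Section \ref{sec:ineq}.

\subsection{The inner limit and the Stokes constant}

For $S_*<S\le\pi/(2\delta)$ define
\[
\Theta_p(S)=e^{(\omega-i\nu)S}\Bigl(\frac{\sin\delta S}{\delta}\Bigr)^{-d-ic}D_1(iS,p).
\]

\begin{thm}\label{stokes}
The limit $C^*=\lim_{S\to\infty}\Theta_0(S)$ exists, and $\Theta_0(S)=C^*(1+O(1/S))$ for $S>S_*$. If $C^*=0$, then $D(iS,0)=0$ for all $S>S_*$. Finally, $\Theta_p(\pi/(2\delta))\to C^*$ as $p\to0$ in $\cP_\varepsilon$.
\end{thm}

In particular, to check that $C^*\neq0$ it is enough to check that $D(iS,0)\neq0$ for one $S>S_*$. The proof is in Section \ref{sec:stokes}.

\subsection{Asymptotic formula for the splitting distance}

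\begin{thm}\label{dist}
Let $p\in\cP_\varepsilon$. On any center manifold of class $C^{20}$, let $\Delta\in\C^2$ be the $w$-coordinate of the stable manifold of $Q_-$ at $z=0$ minus that of the unstable manifold of $Q_+$. Then
\[
|D(i\pi/(2\delta),p)-\Delta|\le K\delta^6|\Delta| .
\]
\end{thm}

This is proved in Section \ref{sec:dist}. Since $\Delta=(\Delta_1,\overline{\Delta_1})$ and
\[
D_1(i\pi/(2\delta),p)=\delta^{-d-ic}e^{-\pi(\omega-i\nu)/(2\delta)}\,\Theta_p(\pi/(2\delta)),
\]
Theorems \ref{stokes} and \ref{dist} give Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{sec:shil} and \ref{sec:gen}.

\section{Proof of Theorem \ref{exist}}\label{sec:exist}

We begin with the unperturbed orbits.

\begin{lem}\label{orbit}
The function $s(t)$ is defined for all real $t$, and $|z_0(t)|+|p|\le Kr(t)$. If $t$ lies between $0$ and $\tau$, then
\[
|\Phi(t)\Phi(\tau)^{-1}|\le Ke^{-\varepsilon\delta|\tau-t|/4},\qquad
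\Bigl|\frac{Z(z_0(\tau))}{Z(z_0(t))}\Bigr|\le K\frac{r(\tau)^2}{r(t)^2}\,e^{-\delta|\tau-t|}.
\]
Moreover $|Z(z_0(0))|\asymp r_0^2$.
\end{lem}

\begin{proof}
Integrating the equation for $s$ gives
\begin{equation}\label{time}
t=s-s_0-h\log\frac{\sinh\delta s}{\sinh\delta s_0}.
\end{equation}
While $0<\im\delta s<\pi$, the number $\delta^{-1}\sinh\delta s$ lies in the upper half-plane. Hence $|\im s-S|\le\pi|h|$. For $S_*$ large and $p$ small this keeps $s$ in the strip $S/2\le\im s\le3\pi/(4\delta)$. In that strip
\[
\Bigl|\frac{\sinh\delta s}{\delta}\Bigr|\asymp\frac{e^{\delta|\re s|}}{\delta+1/|s|},\qquad |z_0|\le K(\delta+1/|s|).
\]
So $z_0$ is small and $1/2\le\re\dot s\le2$. Thus the solution is global and $|s|\asymp S+|t|$.

Now $z_0^2-\mu=\delta^2/\sinh^2\delta s$. Also, $\im s-S$ and $\arg\sinh\delta s$ are bounded. Therefore
\[
|Z(z_0)|\asymp r^2e^{-2\delta|\re s|},\qquad
\Bigl|\frac{E_j(s)}{E_j(s_0)}\Bigr|\asymp\Bigl(\frac{r_0}{r}\Bigr)^de^{\nu\re s+d\delta|\re s|}.
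\]
The bounds follow, because $r$ decreases with $|t|$ and $d\delta-|\nu|\ge\varepsilon\delta/2$.
\end{proof}

For $f=(f_z,f_w,f_y)$ with $[f]<\infty$, define $\cM f=-\int_\R\Phi^{-1}f_w\,dt$. Define $\cL f=(\zeta,w,y)$ by
\[
\zeta(t)=Z(z_0(t))\int_0^t\frac{f_z}{Z(z_0)}\,d\tau,\qquad
w(t)=\Phi(t)\int_{-\infty}^t\bigl(\Phi^{-1}f_w+\chi\,\cM f\bigr)d\tau,\qquad y=\cK f_y .
\]

\begin{lem}\label{linear}
We have $\|\cL f\|\le Kr_0[f]$ and $|\cM f|\le Kr_0^6[f]$. The pair $(U,D)=(\cL f,\cM f)$ is the only solution with $\|U\|<\infty$ of
\[
\dot\zeta=Z'(z_0)\zeta+f_z,\quad \zeta(0)=0,\qquad \dot w=A(z_0)w+f_w+\chi\Phi D,\qquad \dot y=Ly+f_y .
\]
If $f=(0,f_w,0)$ is supported in $[-1,2]$, then $\|\cL f\|\le Kr_0^{-4}\sup|f_w|$. Finally, $\cL(0,\chi\Phi v,0)=0$ for every $v\in\C^2$.
\end{lem}

\begin{proof}
Let $[f]=1$. By Lemma \ref{orbit},
\[
|\zeta(t)|\le Kr(t)^2r_0^2\int_0^{|t|}r(\tau)^2e^{-\delta(|t|-\tau)}d\tau\le Kr(t)^2r_0^3 .
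\]
Next,
\[
\int_{|t|}^\infty r(\tau)^6e^{-\varepsilon\delta(\tau-|t|)/4}d\tau\le Kr(t)^5 .
\]
This gives $|\cM f|\le Kr_0^6$, and $|w|\le Kr^5r_0$ for $t\le1$. The integrand that defines $w$ has total integral zero. Hence $w=-\Phi(t)\int_t^\infty\Phi^{-1}f_w$ for $t\ge1$, and the same bound holds there. Since $r(\tau)\le(1+|t-\tau|)r(t)$, hypothesis (H2) gives $\|y\|\le Kr^7$. These three bounds give $\|\cL f\|\le Kr_0$.

For uniqueness, note that $\|U\|<\infty$ implies $\Phi^{-1}w\to0$ as $t\to\pm\infty$. This determines $w$ and $D$. The component $y$ is determined by (H2), and $\zeta$ by its initial value.

If $f=(0,f_w,0)$ is supported in $[-1,2]$, then so is $w$, and $|w|\le K\sup|f_w|$. The last assertion is immediate.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{exist}]
Let
\[
f(U)=\bigl(Z(z_0+\zeta)-Z(z_0)-Z'(z_0)\zeta+F_z,\ \ (A(z_0+\zeta)-A(z_0))w+F_w,\ \ F_y\bigr).
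\]
On the ball $\|U\|<1$, bound \eqref{Fbound} gives $\|F\|\le Kr^7$, and so $[f(U)]\le K$. The map $f$ is holomorphic. By Cauchy's estimate,
\begin{equation}\label{lip}
[f(U)-f(\tilde U)]\le K\|U-\tilde U\|\qquad\text{for }\|U\|,\|\tilde U\|\le1/2 .
\end{equation}
By Lemma \ref{linear}, item 1 amounts to solving $U=\cL f(U)$, $D=\cM f(U)$. For $S_*$ large, $\cL\circ f$ is a contraction of the ball of radius $1/2$, with constant at most $Kr_0\le1/2$ and with values of norm at most $Kr_0$. This proves item 1.

Let $U^k$ be the Picard iterates starting at $0$. Then $\cM f(U^k)\to D$ uniformly in $s_0$ and $p$. The kernels of $\cL$ and $\cM$ are holomorphic in $s_0$ and obey uniform bounds. By induction, each $U^k(t)$ and each $\cM f(U^k)$ is holomorphic in $s_0$, and hence so is $D$.

Now fix $s_0$ and let $p\to0$. Then $z_0$ and $\Phi$ converge locally uniformly in $t$. The parts of the integrals over $|\tau|\ge T$ are $O(\delta^5+T^{-5})$. By (H2), $\cK$ takes uniformly bounded, locally uniformly convergent sequences to sequences of the same kind. By induction, each $U^k$ converges locally uniformly in $t$, and each $\cM f(U^k)$ converges. This proves item 2.

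Let $\tilde U$ be a solution as in item 3. The uniqueness in Lemma \ref{linear} gives
\[
\tilde U=\cL f(\tilde U)+\cL\Gamma,\qquad \tilde D=\cM f(\tilde U)+\cM\Gamma .
\]
Hence $\|\tilde U-U\|\le2\|\cL\Gamma\|$. By \eqref{lip},
\[
|D-\tilde D+\cM\Gamma|=|\cM(f(U)-f(\tilde U))|\le Kr_0^6\|\cL\Gamma\| .
\]
The two bounds for $\|\cL\Gamma\|$ in Lemma \ref{linear} give the two forms of \eqref{key1}.
\end{proof}

\section{Proof of Theorem \ref{ineq}}\label{sec:ineq}

We indicate the base point by a subscript. Let $X(t)=(z_0+\zeta,w,y)$ be the solution of Theorem \ref{exist} at $s_0$, and let $D=D(s_0,p)$. For small $\tau>0$ we compare $X(t+\tau)$ with the solution at another base point.

Define $s_1$ near $s_0$ by $-\delta\coth\delta s_1=z_0(\tau)+\zeta(\tau)$. We have $\zeta(0)=0$, $|\dot\zeta|\le Kr_0^4$ and $|dz_0/ds|\asymp r_0^2$ near $s_0$. Therefore
\begin{equation}\label{s1}
s_1=s(\tau)+O(\tau r_0^2)=s_0+\tau\Bigl(\frac1{1+hz_0(0)}+O(r_0^2)\Bigr)+o(\tau).
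\end{equation}
The derivative of $z_0(t)$ with respect to the base point is $O(r(t)^2)$, and $\|U\|\le Kr_0$. So, for small $\tau$, the function $X(t+\tau)$ is a solution at the base point $s_1$ with forcing
\[
\bigl(0,\ \chi(t+\tau)\Phi_{s_0}(t+\tau)D,\ 0\bigr).
\]

Put $\tilde D=\Phi_{s_0}(\tau)D$. On $[-1,2]$ we have
\[
\Phi_{s_0}(t+\tau)=\Phi_{s(\tau)}(t)\Phi_{s_0}(\tau),\qquad \Phi_{s(\tau)}(t)=\Phi_{s_1}(t)+O(\tau r_0^2).
\]
Hence the $w$-component of the forcing is $\chi\Phi_{s_1}\tilde D+\Gamma_w$, where $\Gamma_w$ is supported in $[-1,2]$ and
\[
\Gamma_w=(\chi(t+\tau)-\chi(t))\,\Phi_{s_1}(t)\tilde D+O(\tau r_0^2|D|).
\]
Thus $\sup|\Gamma_w|\le K\tau|D|$. Since $\chi(t+\tau)-\chi(t)$ has integral zero, $\int\Phi_{s_1}^{-1}\Gamma_w=O(\tau r_0^2|D|)$. The second form of \eqref{key1} now gives
\[
D(s_1,p)=\Phi_{s_0}(\tau)D+O(\tau r_0^2|D|).
\]
Subtract $D$, divide by $\tau$ and let $\tau\to0$, using \eqref{s1} and the holomorphy of $D$. We obtain
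\[
\Bigl(\frac1{1+hz_0(0)}+O(r_0^2)\Bigr)\partial_{s_0}D=A(z_0(0))D+O(r_0^2|D|).
\]
In particular $|\partial_{s_0}D|\le K|D|$. Since $(1+hz_0)A(z_0)=\operatorname{diag}(E_1'/E_1,E_2'/E_2)$ and $r_0\asymp1/S$, the theorem follows. \qed

\section{Proof of Theorem \ref{stokes}}\label{sec:stokes}

We restrict $D$ to $s_0=iS$, with $S\le\pi/(2\delta)$, and denote $d/dS$ by a prime. Theorem \ref{ineq} reads
\begin{equation}\label{vert}
D_{1,2}'=\bigl(i\nu\mp\omega+(d\pm ic)\,\delta\cot\delta S\bigr)D_{1,2}+O(S^{-2}|D|).
\end{equation}

\begin{lem}\label{cone}
If $S_*$ is large enough, then $|D_2|\le|D_1|$ on this segment.
\end{lem}

\begin{proof}
Let $q=|D_2|^2-|D_1|^2$. By \eqref{vert}, for $S_*$ large,
\[
q'\ge2d\,\delta\cot(\delta S)\,q+\omega\bigl(|D_1|^2+|D_2|^2\bigr).
\]
So if $q$ is positive at some point, then $q'\ge\omega q>0$ from that point on. For $p=0$ this contradicts $|D|\le KS^{-6}$. For $p\in\cP_\varepsilon$, the orbit $z_0$ is real when $S=\pi/(2\delta)$. By uniqueness $D_2=\overline{D_1}$ there, so $q=0$ at that point, and again we have a contradiction.
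\end{proof}

\begin{proof}[End of the proof of Theorem \ref{stokes}]
By Lemma \ref{cone} and \eqref{vert}, $|\Theta_p'|\le KS^{-2}|\Theta_p|$. Therefore either $\Theta_p\equiv0$, or $\Theta_p$ has no zeros and $\log\Theta_p$ varies by at most $K/S$ beyond $S$. In both cases
\begin{equation}\label{theta}
\Theta_p(S')=\Theta_p(S)\,(1+O(1/S))\qquad\text{for } S\le S'\le\pi/(2\delta).
\end{equation}
For $p=0$ this proves the first assertion. The second follows from it and from Lemma \ref{cone}.

For the third, fix $S$. By Theorem \ref{exist}, $\Theta_p(S)\to\Theta_0(S)$ as $p\to0$. Taking $S'=\pi/(2\delta)$ in \eqref{theta}, we get
\[
\limsup_{p\to0}|\Theta_p(\pi/(2\delta))-C^*|\le K|C^*|/S .
\]
Since $S$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{dist}}\label{sec:dist}

Here $s_0=i\pi/(2\delta)$, so $z_0$ is real and $r\asymp\delta$. After the first two changes in Lemma \ref{prep}, the center manifold is the graph of a function that is $O(|(x,w,p)|^{20})$, with derivative $O(|(x,w,p)|^{19})$.

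Scale $(x,w)$ by $\delta$ in the fold case and by $\sqrt\delta$ in the pitchfork case, and scale time by $\delta$. On bounded sets, the reduced vector field then differs from its polynomial normal form by $O(\delta^8)$ in the $C^1$ norm. At the two equilibria on the axis, the eigenvalues of the normal form have real parts bounded away from zero. The only large term in the field is a rigid rotation of $w$, which does not affect the constants in the stable manifold theorem.

Let $X^{\rm u}(t)$ and $X^{\rm s}(t)$ be the solutions of \eqref{sys} on the center manifold that run along the two one-dimensional manifolds, with $z=0$ at $t=0$. By the preceding paragraph, they differ from $(z_0(t),0,0)$ by $O(\delta^7)$, for $t\le1$ and for $t\ge0$ respectively. In particular $\Delta=O(\delta^7)$.

For $t\in[0,1]$ consider a neighborhood of size $O(\delta^7)$ of $(z_0(t),0)$. There, the restriction of $F$ to the center manifold and the graph $y=y(z,w)$ both have derivatives $O(\delta^6)$. Gronwall's inequality gives
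\[
X^{\rm s}(t)-X^{\rm u}(t)=(0,\Phi(t)\Delta,0)+O(\delta^6|\Delta|),\qquad t\in[0,1].
\]

Let $\vartheta(t)=\int_0^t\chi$ and $X=(1-\vartheta)X^{\rm u}+\vartheta X^{\rm s}$. The linear terms of \eqref{sys} commute with this convex combination. Hence $X$ is a solution with a forcing supported in $[0,1]$ and equal to
\[
\chi\,(X^{\rm s}-X^{\rm u})+O(|\Delta|^2)=(0,\chi\Phi\Delta,0)+\Gamma,\qquad \sup\|\Gamma\|\le K\delta^6|\Delta| .
\]
Thus $[\Gamma]\le K\delta^{-1}|\Delta|$, and \eqref{key1} gives $|D-\Delta|\le K\delta^6|\Delta|$. \qed

\section{Proof of Theorem \ref{T2}}\label{sec:shil}

We work on a center manifold of class $C^{20}$, where time can be reversed. The argument is a shooting argument of the kind used in \cite{BV,DIKS,BIS}. Theorem \ref{T1} provides its missing ingredient, namely that the one-dimensional connection is broken for all the parameters involved.

In the fold case put $\nu=\sigma\delta$. In the pitchfork case we may assume, reversing time if necessary, that $a_{00}>0$. We then put $\mu_1=m|\mu_0|$, with
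\[
m=m_*+\sigma,\qquad m_*=\frac{1+2d}{1+\theta},
\]
and use $|\mu_0|$ in place of $\delta$. The condition $2d\theta>1$ is equivalent to $1/\theta<m_*<2d$. Fix a small $\sigma_0>0$ and let $|\sigma|\le\sigma_0$. In both cases these parameters lie in $\cP_\varepsilon$ for a suitable $\varepsilon$.

Scale the variables as in Section \ref{sec:dist}. On bounded sets the reduced field becomes the sum of a fast rigid rotation of $w$, a rotation-invariant field $X_\sigma$ independent of $\delta$, and a term that is $O(\delta)$ in $C^1$. Modulo rotations, $X_\sigma$ is a planar field, which we now describe.

In the fold case, with $u_1=|w|^2$,
\[
\dot z=z^2-1+bu_1,\qquad \dot u_1=2(\sigma-dz)u_1 .
\]
The function $\ell=1-z^2-bu_1/(d+1)$ satisfies
\[
\dot\ell=2z\,\ell-\frac{2b\sigma}{d+1}\,u_1 .
\]
We let $Q=Q_+$ and $Q'=Q_-$.

In the pitchfork case, with $u_0=a_{00}x^2$ and $u_1=-a_{11}|w|^2$,
\[
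\dot u_0=2u_0(-1+u_0+\theta u_1),\qquad \dot u_1=2u_1(m-2du_0-u_1).
\]
The function $\ell=1-u_0-u_1/m$ satisfies
\[
\dot\ell=2(u_0-u_1)\,\ell-\frac{2(1+\theta)\sigma}{m}\,u_0u_1 .
\]
We let $Q=Q_+=(1,0)$ and $Q'=(0,m)$. Here $Q_-$ is the origin, and $Q'$ corresponds to a periodic orbit in the invariant plane $x=0$. In that plane, $Q'$ attracts the unstable manifold of $Q_-$.

In both cases $Q$ and $Q'$ are hyperbolic saddles on $\ell=0$, and
\[
\dot\ell=\lambda\ell-\sigma k,\qquad \lambda(Q')<0<\lambda(Q),
\]
with $k>0$ near the arc of $\ell=0$ between $Q'$ and $Q$, away from the coordinate axes that contain them. For $\sigma=0$ this arc is a connection from $Q'$ to $Q$.

Let $\Sigma$ be a short segment transversal to the connection, with $\ell$ as coordinate, multiplied by the circle of arguments of $w$. The unstable separatrix of $Q'$ and the stable separatrix of $Q$ meet $\Sigma$ at levels $\ell^{\rm u}(\sigma)$ and $\ell^{\rm s}(\sigma)$. By variation of constants, $\ell^{\rm u}$ has the sign of $-\sigma$ and $\ell^{\rm s}$ has the sign of $\sigma$.

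We return to the full reduced field. Its time-one map is a rotation composed with a map that is $O(\delta)$-close in $C^1$ to the time-one map of $X_\sigma$. The rotations form a compact group that commutes with $X_\sigma$. So the persistence theorem \cite{HPS} applies uniformly. The equilibria, the periodic orbit and their local invariant manifolds persist in neighborhoods of fixed size, and they converge to those of $X_\sigma$ as $\delta\to0$. In particular, $W^{\rm s}(Q)\cap\Sigma$ is a graph $\ell=g(\arg w,\sigma)$, where $g$ is continuous and $g=\ell^{\rm s}(\sigma)+o(1)$.

Follow the branch of $W^{\rm u}(Q)$ that runs along the axis.
\begin{enumerate}
\item It enters the neighborhood of $Q_-$ at distance $o(1)$ from $W^{\rm s}_{\rm loc}(Q_-)$. By Theorem \ref{T1} and $C^*\ne0$, it does not lie on this manifold, for any $|\sigma|\le\sigma_0$. Hence it leaves the neighborhood after a finite time, at distance $o(1)$ from $W^{\rm u}_{\rm loc}(Q_-)$.
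\item In the pitchfork case it next arrives near the periodic orbit $Q'$, at distance $o(1)$ from $W^{\rm s}(Q')\subset\{x=0\}$. It stays in $x>0$, because the plane $x=0$ is invariant. Hence it leaves after a finite time, at distance $o(1)$ from the branch of $W^{\rm u}_{\rm loc}(Q')$ in $x>0$.
\end{enumerate}
In both cases it then meets $\Sigma$ for the first time, transversally, at an interior point $q(\sigma)$ with $\ell(q(\sigma))=\ell^{\rm u}(\sigma)+o(1)$. By transversality, $q$ is continuous in $\sigma$.

For small $\delta$, the continuous function $\ell(q(\sigma))-g(\arg w(q(\sigma)),\sigma)$ has opposite signs at $\sigma=\pm\sigma_0$. At a zero of this function there is a homoclinic orbit to $Q$. As $\sigma_0$ is arbitrary, we can take $\sigma=o(1)$. In the fold case, the statement for $Q_-$ follows from the change $(t,z)\mapsto(-t,-z)$.

In the scaled time, the real eigenvalue at $Q$ tends to $2$. The real part of the complex pair tends to $-d$ in the fold case, and to $m_*-2d=-(2d\theta-1)/(1+\theta)$ in the pitchfork case. Shilnikov's inequality asks that this real part be smaller in modulus than the real eigenvalue. It holds under the conditions of the theorem.

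By Shilnikov's theorem \cite{Shi}, every neighborhood of such a homoclinic orbit of a three-dimensional flow contains a hyperbolic set that is a suspension of a full shift. This set persists for nearby parameters. Its orbits lie on the center manifold, so they are solutions of \eqref{eq}. \qed

\section{Proof of Theorem \ref{T3}}\label{sec:gen}

Throughout this section $p=0$, so $z_0=-1/s$ and $r=1/(S+|t|)$.

Adding $G\in\mathfrak B$ to $R$ does not alter the change of variables of Lemma \ref{prep}. Thus $F$ depends affinely on $G$, and \eqref{Fbound} holds uniformly on bounded sets of the complexification of $\mathfrak B$. For $p=0$, the proofs of Theorems \ref{exist}, \ref{ineq} and \ref{stokes} did not use that $F$ is real. So on each such bounded set, $\Theta_0(S)$ is holomorphic in $G$ for large $S$, and by \eqref{theta} it converges uniformly to $C^*$. Therefore $C^*$ is entire.

It remains to find a direction in which $C^*$ does not vanish identically. The zero set is then closed and nowhere dense in $\mathfrak B$. We may assume that $C^*(R)=0$.

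\subsection{Perturbations of high degree}

For a large integer $n$ we take the base point
\[
s_0=iS,\qquad S=n/\omega_0 .
\]
By Theorem \ref{stokes}, $D=0$ there, so Theorem \ref{exist} gives a true solution $X(t)$ of \eqref{sys}. Put $\rho_n(t)=(z_0(t)/z_0(0))^n$.

By \eqref{time}, $|\im s-S|\le K|t|/S$. Together with $\re\dot s\ge1/2$, this gives $|s|^2\ge S^2+t^2/8-K$. Hence, for large $n$,
\begin{equation}\label{rho}
|\rho_n(t)|\le K\Bigl(1+\frac{t^2}{8S^2}\Bigr)^{-n/2}\le K\Bigl(\frac r{r_0}\Bigr)^9 .
\end{equation}

\begin{lem}\label{saddle}
Let $G_n\in\mathfrak B$, and let $\Gamma^n(t)$ be the value of $G_n$ at $X(t)$, written in the coordinates of Lemma \ref{prep}. Assume that there are numbers $k_n\ne0$ such that:
\begin{enumerate}
\item[(i)] $\|\Gamma^n(t)\|=o(\sqrt n)\,|k_n|\,(r/r_0)^8$, uniformly in $t$;
\item[(ii)] $\Gamma^n_{w_1}(t)=k_n\rho_n(t)j_n(t)$, where the $j_n$ are uniformly bounded and $j_n\to1$ uniformly on $|t|\le T\sqrt n$, for each $T$.
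\end{enumerate}
Then, for large $n$, the function $\kappa\mapsto C^*(R+\kappa G_n)$ is not identically zero.
\end{lem}

\begin{proof}
Suppose that it vanishes identically. For small $\kappa$, Theorems \ref{exist} and \ref{stokes} apply to $R+\kappa G_n$ with constants independent of $n$. They give a true solution $X_\kappa$ of the perturbed equation, and $X_\kappa\to X$ in norm as $\kappa\to0$.

Regard $X_\kappa$ as a solution of the unperturbed equation with forcing $\kappa G_n(X_\kappa)$. Apply \eqref{key1} with $D=\tilde D=0$, divide by $\kappa$, and let $\kappa\to0$. By (i),
\begin{equation}\label{small}
\Bigl|\int_\R\Phi^{-1}\Gamma^n_w\,dt\Bigr|\le Kr_0^7[\Gamma^n]=o(\sqrt n)\,|k_n| .
\end{equation}

We now compute the first component of this integral. Let $\Phi_1$ be the first entry of $\Phi$, and write $s=iS+\eta$. For $|t|\le T\sqrt n$, formula \eqref{time} gives $\eta=t+o(1)$. Since $n/S=\omega_0$, the terms linear in $\eta$ cancel in
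\[
\Phi_1^{-1}\rho_n=e^{-i\omega_0\eta}\Bigl(1+\frac{\eta}{iS}\Bigr)^{-n-d-ic}=e^{-\omega_0^2t^2/(2n)}(1+o(1)).
\]
By Lemma \ref{orbit}, \eqref{rho} and Bernoulli's inequality, $|\Phi_1^{-1}\rho_n|\le K(1+\omega_0^2t^2/(16n))^{-1}$ for all $t$. Dominated convergence in the variable $t/\sqrt n$ gives
\[
\int_\R\Phi_1^{-1}\Gamma^n_{w_1}\,dt=k_n\frac{\sqrt{2\pi n}}{\omega_0}\,(1+o(1)).
\]
This contradicts \eqref{small}.
\end{proof}

We shall use the following observation. Suppose that a function satisfies
\begin{equation}\label{form}
\psi(t)=\alpha z_0\,(1+\beta z_0+O(r_0^2)),
\end{equation}
with constants $\alpha\neq0$ and $\beta$ independent of $n$. The quantity $nz_0(t)$ is bounded, and it tends to $i\omega_0$ uniformly on $|t|\le T\sqrt n$. Therefore
\begin{equation}\label{power}
\psi^n=(\alpha z_0(0))^n\,e^{i\beta\omega_0}\,\rho_n\,j_n,
\end{equation}
with $j_n$ as in (ii).

\subsection{End of the proof of Theorem \ref{T3}}

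\emph{Situation (a).} Let $u(t)$ be the solution $X(t)$ in the original variables. Along it, $\zeta=O(r^2r_0)$, $w=O(r^4)$ and $y=O(r^6)$. So $\ell(u(t))$ has the form \eqref{form}. In the coordinates of Lemma \ref{prep}, the vector $v$ at the point $X(t)$ is a constant vector plus $O(r)$, and the $w_1$-component of this constant vector is not zero. By \eqref{power} and \eqref{rho}, Lemma \ref{saddle} applies to $G_n=\ell(u)^nv$.

\medskip
\emph{Situation (b).} We use the spaces $\cZ=H^1$ and $\cY=L^1$, see Section \ref{sec:classes}. Let $\varphi\in\R^m$ span the kernel of $\mathsf A-\mathsf M$. Along $X(t)$, the function $x^2$ has the form \eqref{form}. Hence $|x|\asymp r^{1/2}\le Kn^{-1/2}$. We choose a continuous branch of $x$. Uniformly in $\xi$,
\[
u(t)(\xi)=x\varphi\cos\xi+x^2(q_0+q_2\cos2\xi)+x^3q_3(\xi)+O(|x|^4).
\]
Here $q_0,q_2\in\R^m$, because quadratic terms in $\cos\xi$ excite only the modes $0$ and $2$. By symmetry, $q_3(\pi-\xi)=-q_3(\xi)$.

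Choose a linear form $\ell$ on $\R^m$ with $\ell(\varphi)=1$, and define the polynomial
\[
P(u)=\ell(u)-\ell(q_0+q_2)\,\ell(u)^2 .
\]
It is chosen so that the term of order $x^2$ vanishes at $\xi=0,\pi$. More precisely,
\[
P(u(t)(\xi))=x\bigl(\cos\xi+\beta_1x\sin^2\xi+x^2\beta_2(\xi)+O(|x|^3)\bigr),
\]
where $\beta_1$ is a constant, and $\beta_2$ is continuous with $\beta_2(\pi-\xi)=-\beta_2(\xi)$.

For large $n$, the modulus of the bracket is at most $1-\frac14\sin^2\xi+K/n$. Rescale the distance from $\xi$ to $0$, and to $\pi$, by $\sqrt n$. Dominated convergence gives, uniformly in $t$,
\[
P(u(t))^{2n}=x^{2n}e^{2n\beta_2(0)x^2}\bigl(\cos^{2n}\xi+e_n(t,\xi)\bigr),\qquad \|e_n(t,\cdot)\|_{L^1}=o(n^{-1/2}).
\]
Note that $\|\cos^{2n}\xi\|_{L^1}\asymp n^{-1/2}$.

Take $G_n(u)=P(u)^{2n}v$, where $v\in\R^m$ has a nonzero component along the eigenvalues $\pm i\omega_0$ of $\mathsf A$. The Hopf component of $G_n$ is a nonzero constant times the mean of $P(u)^{2n}$. The function $x^2e^{2\beta_2(0)x^2}$ has the form \eqref{form}. So, by \eqref{power}, there are $k_n\neq0$ such that:
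\begin{itemize}
\item the Hopf component of $G_n(u(t))$ is $k_n\rho_nj_n$, with $j_n$ as in (ii);
\item $\|G_n(u(t))\|_{L^1}\le K|k_n\rho_n|$;
\item the odd part of $G_n(u(t))$ has norm $o(1)|k_n\rho_n|$.
\end{itemize}

The polynomial changes in Lemma \ref{prep} modify these components by $O(|x|)|k_n\rho_n|$, and the last two changes multiply them by a nonzero constant plus $O(r)$. This gives (ii). The only step that loses anything is the substitution $y_-=x\tilde y$, which divides the odd components by $x$. We have $1/|x|\le K\sqrt n\,(r_0/r)^{1/2}$, and the odd components are $o(1)|k_n\rho_n|$. By \eqref{rho}, condition (i) holds as well. Lemma \ref{saddle} concludes the proof. \qed

\medskip
The Corollary follows from Theorems \ref{T2} and \ref{T3}, since $d$, $\theta$ and the $a_{ij}$ depend only on the jet of order three.

\subsection{The classes of equations}\label{sec:classes}

For \eqref{rd}, take $\cZ=H^1(0,\pi)$, $\cY=L^1(0,\pi)$ and $\cX=(H^1)^*$, with values in $\R^m$. Let $L$ be the weak Neumann realization of $\mathsf M\partial_\xi^2+\mathsf A$. Analytic kinetics act analytically on $H^1$. For small $t$, the semigroup maps $L^1$ to $H^1$ with norm $O(t^{-3/4})$, which is integrable. Together with the exponential dichotomy on the hyperbolic part, this gives (H2).

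For a retarded equation $\dot u(t)=\Lambda u_t+g(u_t,p)$, with $u_t\in C=C([-1,0],\R^m)$ and $g$ analytic on $C\times\R^2$, take
\[
\cX=\R^m\times C,\qquad \cY=\R^m\times C^1,\qquad \cZ=\{(\phi(0),\phi):\phi\in C^1\},
\]
with $L(\phi(0),\phi)=(\Lambda\phi,\phi')$ and $R=(g,0)$. Integration along characteristics turns $\dot y=Ly+f$ into an inhomogeneous retarded equation with continuous forcing. Then (H2) follows from its exponential dichotomy \cite{HV}. In Theorem \ref{T3}(a) one takes $\ell(\phi)=\phi_j(0)$ and $v=(\mathsf e_i,0)$ for suitable $i$ and $j$, where $\mathsf e_i$ is a coordinate vector.

\begin{rmk}\label{nonempty}
Let $m=2$ in \eqref{rd}. Choose linear coordinates $(u_1,u_2)$ in which $\mathsf A$ generates a rotation and $\varphi=(1,0)$, so that $u_1=x\cos\xi+2\re w$ and $u_2=2\im w$ to first order. Add to the kinetics the terms
\[
(\alpha_1u_1^3+\alpha_2u_1u_2^2,\ \ \alpha_3u_1^2u_2+\alpha_4u_2^3).
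\]
This adds to $(a_{00},a_{01},a_{10},a_{11})$ the vector
\[
\Bigl(\tfrac34\alpha_1,\ \ 6\alpha_1+2\alpha_2,\ \ \tfrac14(3\alpha_1+\alpha_3),\ \ \tfrac12(3\alpha_1+\alpha_2+\alpha_3+3\alpha_4)\Bigr).
\]
This linear map is invertible, so the four coefficients take all values. In particular, the hypotheses of the Corollary can be met at every two-component Turing--Hopf point by a choice of the cubic terms.
\end{rmk}

\end{document}
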